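\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remarks}{Remarks}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Thermoacoustic tomography with an arbitrary elliptic operator\\ and an arbitrarily small set of detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klibanov proved that the initial condition of a hyperbolic equation with an arbitrary elliptic operator is recovered with the error $|\ln\delta|^{-1/2}$ from Dirichlet data of accuracy $\delta$, given for all times on an entire boundary or hyperplane. We obtain the error $|\ln\delta|^{-1}$ from Dirichlet data on a part of the boundary, recorded for any time exceeding the travel time. Our geometric condition is void for complete data. It holds for every open piece of a convex surface if the medium is homogeneous near and outside that surface. For such a surface which is also analytic, we treat all compact sets of detectors: the estimate holds in finite time if and only if the set is not pluripolar, and we find the threshold time. For small detectors the rate is optimal for every operator inside the body. The Quasi-Reversibility Method converges at the same rate.
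\end{abstract}

\section{Introduction}

We show that Dirichlet data recorded by an arbitrarily small set of detectors determine the initial condition of a general hyperbolic equation with optimal logarithmic stability. The recording time only has to exceed the travel time to the detectors. No non-trapping, visibility or pseudoconvexity condition is imposed on the medium.

In thermoacoustic tomography (TAT) an electromagnetic pulse heats a tissue and creates an initial pressure $f$. Detectors outside the tissue record the resulting sound wave, and one wants to find $f$ \cite{KK}. The detectors measure the pressure but not its normal derivative, and they usually cannot surround the body.

Klibanov \cite{Kl} considered this problem for an arbitrary elliptic operator. His Theorems 2.1 and 2.2 give $\|f\|_{L_2}\le M|\ln\delta|^{-1/2}$, under an a priori bound on $f$, when data of size $\delta$ are given for $t\in(0,\infty)$ on the entire boundary of the domain or on an entire hyperplane. The entire surface is needed because the Neumann data are first computed from an exterior Dirichlet problem. Our results are as follows.
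\begin{enumerate}
\item The estimate $\|f\|_{L_2}\le M|\ln\delta|^{-1}$ holds with Dirichlet data on an open part $\Gamma$ of the surface, for any time larger than the travel time (Theorem \ref{T1}). The geometric condition \eqref{adm} of this theorem covers both problems of \cite{Kl}. It also covers every open piece of a convex surface, a plane included, if the medium is homogeneous near and outside the surface.
\item In the latter situation, and for an analytic surface, we characterize the compact sets of detectors for which this estimate holds, and we find the threshold time for each of them (Theorem \ref{T2}). Every set of positive surface measure qualifies, and so do some sets of Hausdorff dimension zero.
\item For small detectors the rate $|\ln\delta|^{-1}$ is exact for \emph{every} operator inside the body (Theorem \ref{T3}). The geometric condition can be neither dropped nor replaced by uniqueness (Proposition \ref{P}).
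\end{enumerate}

We use the transformation of \cite{Kl}, but centered at an arbitrary complex time, and we study the set where the transformed wave is exponentially small. The first time at which a point $x$ leaves this set turns out to be exactly the distance from $x$ to a certain compact set $\Sigma$. One domain of dependence argument in the exterior then shows that $\Sigma$ is far from the detectors. In this way no logarithmic estimate is ever iterated.

\subsection{Statements of inverse problems}

Let $n\ge2$. Consider the operator with real coefficients
\begin{equation}\label{L}
Lu=\sum_{i,j=1}^n a_{ij}(x)u_{x_ix_j}+\sum_{j=1}^n b_j(x)u_{x_j}+b_0(x)u,\qquad x\in\R^n .
\end{equation}
The matrix $a=(a_{ij})$ is symmetric, bounded, Lipschitz and uniformly positive definite, and $b_0,\dots,b_n\in L_\infty(\R^n)$. Thus $L=A+B$, where $A=\operatorname{div}(a\nabla\,\cdot)$ and $B$ is a first order operator with bounded coefficients. Put $|\xi|_a^2=a\xi\cdot\overline\xi$. Lengths of paths and the distance $d$ refer to the travel time metric $a^{-1}$. The norm and the scalar product of $L_2(\R^n)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Functions may be complex valued. For $f\in H^1=H^1(\R^n)$ the Cauchy problem
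\begin{equation}\label{W}
u_{tt}=Lu\ \text{ in }\R^n\times\R,\qquad u(x,0)=f(x),\quad u_t(x,0)=0
\end{equation}
has a unique finite energy solution $u(t)=u(\cdot,t)$. It is even in $t$ and vanishes for $|t|<d(x,\supp f)$. With constants depending only on $L$,
\begin{equation}\label{en}
\|u(t)\|_{H^1}+\|u_t(t)\|\le Ce^{\beta|t|}\|f\|_{H^1}.
\end{equation}

Let $D\subset\R^n$ be a domain, possibly unbounded, with a nonempty locally Lipschitz boundary $S$. Let $G=\R^n\setminus\overline D$, and let $d_G\in[0,\infty]$ be the infimum of lengths of paths in $\overline G$ joining two points. Fix a nonempty bounded open set $\Omega\subset D$ and a time $T>0$. The unknown belongs to
\[
\mathcal H=\{f\in H^1:\ \supp f\subset\overline\Omega\}.
\]

\noindent\textbf{Inverse Problem 1 (IP1).} \emph{Let $\Gamma$ be an open subset of $S$. Determine $f\in\mathcal H$ from the trace of $u$ on $\Gamma_T=\Gamma\times(0,T)$. The size of the data is $\mathcal N(f)=\|u\|_{L_2(\Gamma_T)}$.}

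\medskip
We call a point $y\in\Gamma$ \emph{admissible} if
\begin{equation}\label{adm}
d_G(y,z)+d(z,x)>d(y,x)\qquad\text{for all }z\in S\setminus\Gamma,\ x\in\overline\Omega .
\end{equation}
In words, no shortest path from $y$ to a point of $\overline\Omega$ reaches the unobserved part of $S$ before entering $D$. Let $\Gamma^0$ be the set of admissible points. We have $\Gamma^0=\Gamma$ in each of the following cases.
\begin{itemize}
\item[(E1)] $\Gamma=S$, and $L$ is arbitrary. The two problems of \cite{Kl} correspond to $D=\Omega$ and $D=\{x_1>0\}$.
\item[(E2)] $D$ is convex, $\overline\Omega\subset D$, $a=I$ in a neighborhood of $\overline G$, and $\Gamma$ is arbitrary.
\item[(E3)] $D$ is strictly convex, $a\in C^2$, $a=I$ in $G$, and $\Gamma$ is arbitrary. Here $\Omega=D$ is allowed.
\end{itemize}
Indeed, in (E2) and (E3) a shortest path violating \eqref{adm} begins with a straight segment $[y,z]\subset\overline G$. This is impossible in (E3). In (E2) the ray from $y$ through $z$ stays in $\overline G$ by convexity, so the path follows this ray and never reaches $\overline\Omega$.

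For the second problem the detectors are placed in a homogeneous layer.

\medskip
\noindent\textbf{Assumption.} \emph{The surface $S$ is real analytic, $\overline\Omega\subset D$, and $L=\Delta$ in a neighborhood of $S$.}

\medskip
This Assumption is used only where it is mentioned. Under it, $\Delta^j\int\psi u\,dt=\int\psi^{(2j)}u\,dt$ near $S$ for test functions $\psi(t)$. Interior regularity and the embedding theorem give, for compact $E\subset S$ and all $f\in H^1$,
\begin{equation}\label{pt}
\sup_{y\in E}\Big|\int\psi(t)u(y,t)\,dt\Big|\le C\|f\|_{H^1}\sum_{k\le n}\int e^{\beta|t|}|\psi^{(k)}(t)|\,dt .
\end{equation}
So a point detector records a well defined distribution $u(y,\cdot)$, which is even in $t$.

\medskip
\noindent\textbf{Inverse Problem 2 (IP2).} \emph{Let the Assumption hold and let $E\subset S$ be compact. Determine $f\in\mathcal H$ from $u(y,t)$, $y\in E$, $|t|<T$. The size of the data is $\mathcal N(f)=\sup_{y\in E}\|u(y,\cdot)\|_{H^{-n}(-T,T)}$.}

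\medskip
In both problems the stability on a compact set $Q$ is measured by
\begin{equation}\label{om}
\omega_Q(\delta)=\sup\big\{\|f\|_{L_2(Q)}:\ f\in\mathcal H,\ \|f\|_{H^1}\le1,\ \mathcal N(f)\le\delta\big\},\qquad \omega=\omega_{\overline\Omega}.
\end{equation}

\subsection{Brief overview of published results}

Uniqueness with data on a piece of a strictly convex surface was proved by Finch, Patch and Rakesh \cite{FPR} for $L=\Delta$. Stefanov and Uhlmann \cite[Theorem 2]{SU} proved it in the sharp time for smooth self-adjoint operators equal to $\Delta$ outside the body; see also \cite{St}. Lipschitz stability holds if every singularity of $f$ is visible from $\Gamma$ \cite{SU}, and conditional H\"older stability is known in the visible region under a convex foliation condition \cite{Ste}. If there are invisible singularities, H\"older stability fails \cite{Ng}. We know of no earlier stability estimate for a general variable operator and partial Dirichlet data in this last case.

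More is known when the solution is observed in an open set, or when both Cauchy data are given. Tataru \cite{Ta} proved uniqueness in the sharp time. Logarithmic estimates were obtained by Robbiano \cite{Ro2} with the exponent $1/2$ in large time, by Bosi, Kurylev and Lassas \cite{BKL} with every exponent less than $1$, and by Laurent and L\'eautaud \cite{LL} with the exponent $1$ for smooth metrics. A double logarithmic estimate up to the boundary of the domain of uniqueness is proved in \cite{FO}. For $\Gamma=S$ and smooth coefficients, Theorem \ref{T1} is essentially a consequence of \cite{LL} and of the exterior problem. For $\Gamma\ne S$ the Neumann data are not available. The proofs in \cite{FPR,SU} obtain them layer by layer, alternating finite speed of propagation with unique continuation. Inserting a logarithmic estimate into that scheme costs one more logarithm for every layer.

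We borrow several ideas. The Gaussian transform in complex time is from \cite{Ro1}. Propagating exponential smallness of the low frequency part of a wave is the strategy of \cite{LL}, following Tataru. Lemma \ref{L4} is the form of their local theorem that we need. We give it a short direct proof, valid for Lipschitz coefficients, which ends with a complex analytic argument of the kind used in \cite{Ta,LL}. The comparison of $d$ with $d_G$ comes from \cite{FPR,SU}. Our lower bounds count dimensions, in the spirit of \cite{Ma,KRS}.

\section{Logarithmic Stability}

\subsection{Transformation}

For $\tau>0$ and $z\in\C$ put
\begin{equation}\label{tr}
u^\tau(z)=\int_\R g_\tau(z-t)u(t)\,dt,\qquad g_\tau(z)=\sqrt{\tau/2\pi}\;e^{-\tau z^2/2}.
\end{equation}
The function $v(t)=u^{1/(2t)}(0)$ solves $v_t=Lv$, $v(0)=f$, and is the transform used in \cite{Kl}. We have $\partial_z^2u^\tau=Lu^\tau$, so by elliptic regularity $u^\tau$ is an entire function with values in $H^2(\R^n)$. Also $g_\sigma*u^\tau=u^{\sigma\tau/(\sigma+\tau)}$, where $*$ is the convolution in $t$. By \eqref{en},
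\begin{equation}\label{gr}
\|u^\tau(t+is)\|_{H^1}+\|\partial_zu^\tau(t+is)\|\le Ce^{\beta|t|+\tau s^2/2}\|f\|_{H^1},\qquad\tau\ge1 .
\end{equation}

Fix a family $f_\lambda\in\mathcal H$, $\lambda\ge1$, with $\|f_\lambda\|_{H^1}\le1$. Let $u$ be the solution of \eqref{W} with $f=f_\lambda$, and let $U=u^\lambda$. All estimates below are for large $\lambda$. Constants may depend on the family, but not on $\lambda$. We call a quantity \emph{negligible} if it is $O(e^{-c\lambda})$ for some $c>0$. Define
\begin{gather*}
Z=\{(x,t)\in\R^n\times\R:\ U\text{ is negligible in }L_2\text{ of some neighborhood of }(x,t)\},\\
\Sigma=\{x:\ (x,0)\notin Z\},\qquad \rho(x)=\inf\{t\ge0:\ (x,t)\notin Z\}\in[0,\infty].
\end{gather*}
The set $Z$ is open and symmetric in $t$. Hence $\rho$ is lower semicontinuous and $\Sigma=\{\rho=0\}$ is closed. If $x\notin\overline\Omega$, then $u=0$ near $(x,0)$, and only the tail of the Gaussian contributes to \eqref{tr}. Therefore $\Sigma\subset\overline\Omega$.

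For real bounded $t$, each norm $\|\partial_t^kU(t)\|_{H^2}$ is bounded by a power of $\lambda$. By interpolation, near a point of $Z$ the functions $U$ and $U_t$ are negligible in $H^1$ with respect to $x$, uniformly in $t$. For the same reason, if the trace of $U$ is negligible in $L_2$ near a point of $S\times\R$, then so is the trace of $U_t$.

\begin{lemma}\label{L1}
Let $R$ be a bounded operator from $H^1$ to a Banach space, $I$ an open interval and $\theta>0$. If $Ru^{\theta\lambda}(t)$ is negligible locally uniformly in $t\in I$, then so is $RU(t)$.
\end{lemma}

\begin{proof}
Let $t$ vary in a compact part of $I$. The function $\sigma\mapsto Ru^{\lambda/\sigma}(t)$ is holomorphic for $\Re\sigma>0$, and it is bounded on compact subsets uniformly in $\lambda$. For $\sigma\in[2/\theta,3/\theta]$ it equals $(g_{\lambda/(\sigma-1/\theta)}*Ru^{\theta\lambda})(t)$, which is negligible. By the two-constants theorem it is negligible at $\sigma=1$.
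\end{proof}

The next lemma reduces stability to locating $\Sigma$.

\begin{lemma}\label{L2}
If $Q$ is compact and $Q\cap\Sigma=\emptyset$, then $\|f_\lambda\|_{L_2(Q)}\le C/\lambda$.
\end{lemma}

\begin{proof}
For some $r>0$ the norm $\|U(t)\|_{L_2(Q)}$ is negligible uniformly on $[-r,r]$. Apply the two-constants theorem and \eqref{gr} in the two halves of the disc $|z|<r$. The harmonic measure of the diameter at $z=is$ tends to $1$ as $s\to0$. So there is $\eps>0$ such that $\|U(is)\|_{L_2(Q)}$ is negligible uniformly for $|s|\le\eps$.

Take $k(t)=\int\psi(\sigma)e^{i\sigma t}d\sigma$ with $\psi\in C_0^\infty(-1,1)$ and $\int k=1$. Let $\mu=\eps\lambda$. The function
\[
\int\mu k(\mu t)e^{-\lambda t^2/2}u(t)\,dt=\mu\sqrt{2\pi/\lambda}\int\psi(\sigma)e^{-\lambda\eps^2\sigma^2/2}\,U(i\eps\sigma)\,d\sigma
\]
is negligible in $L_2(Q)$. By \eqref{en}, $\|e^{-\lambda t^2/2}u(t)-f_\lambda\|\le C(|t|+\lambda t^2)$. Hence this function differs from $f_\lambda$ in $L_2$ by at most $C(\mu^{-1}+\lambda\mu^{-2})\le C/\lambda$.
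\end{proof}

\subsection{The arrival time}

In this subsection we prove that $\rho=d(\cdot,\Sigma)$. We start with finite speed of propagation.

\begin{lemma}\label{L3}
Let $(O,d_O)$ be $(\R^n,d)$ or $(G,d_G)$. Let $y\in\overline O$, $t_0<t_1$ and
\[
\mathcal C=\{(x,t):\ x\in\overline O,\ t_0\le t\le t_1-d_O(y,x)\}.
\]
Let $V=V_\lambda\in C^\infty(\R;H^2(\R^n))$ satisfy $V_{tt}=LV$ in $O\times\R$, and let $\|V(t)\|_{H^2}$ be bounded on $[t_0,t_1]$ by a power of $\lambda$. Suppose that $V,V_t,\nabla V$ are negligible in $L_2$ of the base $\mathcal C\cap\{t=t_0\}$, and that $V_t$ is negligible in $L_2(\mathcal C\cap(\partial O\times\R))$. Then $V$ is negligible in $L_2$ near each point with $x\in O$ and $t_0<t<t_1-d_O(y,x)$.
\end{lemma}

\begin{proof}
The function $\varphi=(t_1-t-d_O(y,x))_+$ is locally Lipschitz, has bounded support in $x$, and satisfies $|\nabla\varphi|_a\le-\varphi_t$. Let $e(t)=\int_O\varphi\,(|V_t|^2+|\nabla V|_a^2+|V|^2)\,dx$. Differentiate and integrate by parts. The terms containing $\varphi_t$ and $\nabla\varphi$ have a nonpositive sum, so
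\[
e'(t)\le Ce(t)+C\int_{\partial O}\varphi\,|\nabla V|\,|V_t| .
\]
By the trace theorem and the hypotheses, the last term has a negligible integral over $(t_0,t_1)$. Gronwall's inequality shows that $e$ is negligible.
\end{proof}

The next two lemmas give unique continuation for $Z$.

\begin{lemma}\label{L4}
Let $\phi$ be real and smooth near $x_0$, with $|\nabla\phi(x_0)|_a>1$, and let $t_0=\phi(x_0)$. If $Z$ contains all points near $(x_0,t_0)$ with $t<\phi(x)$, then $(x_0,t_0)\in Z$.
\end{lemma}

\begin{proof}
Let $x_0=0$. Replace $\phi$ by $\phi-|x|^2$ and write $s=t-\phi(x)$. Fix $r>0$ so small that $q:=|\nabla\phi|_a^2-1\ge q_0>0$ for $|x|\le2r$, and
\[
\{|x|\le2r,\ -2r^2\le s<|x|^2\}\subset Z .
\]
Let $\chi(x,t)$ be smooth, supported in $\{|x|<2r,\ |s|<2r^2\}$ and equal to $1$ on $\{|x|\le r,\ |s|\le r^2\}$. Define the entire functions
\[
w(\zeta)=\int e^{-\zeta s}\chi U\,dt\in H^2(\R^n),\qquad F(\zeta)=\int e^{-\zeta s}\,[L-\partial_t^2,\chi]U\,dt\in L_2(\R^n).
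\]
They satisfy $Pw=F$, where
\[
P=e^{\zeta\phi}(L-\zeta^2)e^{-\zeta\phi}=A-2\zeta Y+\zeta^2q+B+\zeta h,\qquad Y=a\nabla\phi\cdot\nabla,\quad h\in L_\infty .
\]
Both $q$ and the coefficients of $Y$ are real and Lipschitz. A prime denotes $\partial_\zeta$.

A number $\eta>0$ will be fixed in Step 2. The sets $\supp\chi\cap\{s\le-\eta\}$ and $\supp\nabla_{x,t}\chi\cap\{s\le r^2/2\}$ are compact subsets of $Z$. On the rest of $\supp\chi$ we use \eqref{gr} with real time. It follows that, for a small $\eps=\eps(\eta)>0$ and $\tau=\eps\lambda$,
\begin{equation}\label{wF}
\|w\|\le C_\eta e^{\eta\Re\zeta},\qquad \|F\|+\|F'\|\le C_\eta e^{-r^2\Re\zeta/2}\qquad\text{if }0\le\Re\zeta\le2\tau .
\end{equation}

\emph{Step 1.} We claim that there is $c_1>0$, depending only on $L,\phi,r$, such that for large $\tau$, $|\zeta-\tau|\le\tau/2$ and $|\alpha|\le1$,
\begin{equation}\label{key}
\|F\|+\|F'\|<\|w\|\quad\Longrightarrow\quad\|w'-\alpha w\|^2\ge c_1\tau^{-1}\|w\|^2 .
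\end{equation}
Multiplying $w$ and $F$ by a constant, we may assume that $\|w\|=1$ at the point considered. Put $p=w'-\alpha w$. Then
\begin{equation}\label{Pp}
Pp=F'-\alpha F+(2Y-2\zeta q-h)w .
\end{equation}
For $v\in H^2$ supported in $\{|x|\le2r\}$, integration by parts in $(Pv,v)$ gives
$\|\nabla v\|\le C(\tau\|v\|+\tau^{-1}\|Pv\|)$. Hence $\|\nabla w\|\le C\tau$, and then $\|\nabla p\|\le C(\tau\|p\|+1)$ by \eqref{Pp}. Since $\Re(Yw,w)=O(1)$ and $\Re\zeta\ge\tau/2$, \eqref{Pp} also gives
\begin{equation}\label{low}
|(Pp,w)|\ge q_0\tau-C .
\end{equation}
To estimate the same quantity from above, put
\[
P_1=A-2i(\Im\zeta)Y+\Re(\zeta^2)q,\qquad P_2=-2(\Re\zeta)Y+i\Im(\zeta^2)q .
\]
Then $P=P_1+P_2+B+\zeta h$. Therefore $\|(P_1+P_2)w\|\le C\tau$, and integration by parts gives
\[
(Pp,w)=(p,(P_1-P_2)w)+O(\tau\|p\|+1).
\]
Further integrations by parts, each using one derivative of $a$, $Y$ and $q$, give
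\[
\Re(Aw,Yw)=O(\|\nabla w\|^2),\qquad\Re(Aw,iqw)=O(\|\nabla w\|),\qquad\Re(Yw,qw)=O(1).
\]
In $\Re(P_1w,P_2w)$ these three terms have coefficients $O(\tau)$, $O(\tau^2)$ and $O(\tau^3)$ respectively. The remaining terms, $\Re(iYw,Yw)$ and $\Re(qw,iqw)$, vanish. Thus
\[
\|(P_1-P_2)w\|^2=\|(P_1+P_2)w\|^2-4\Re(P_1w,P_2w)\le C\tau^3 ,
\]
and $|(Pp,w)|\le C\tau^{3/2}\|p\|+C$. Comparison with \eqref{low} proves \eqref{key}.

\emph{Step 2.} Remove the disc $\{|\zeta-\tau|\le\tau/4\}$ from the half-disc $\{|\zeta|<2\tau,\ \Re\zeta>0\}$. By scaling and Hopf's lemma, the harmonic measure of the removed disc is at least $c_2\Re\zeta/\tau$ for $|\zeta|\le\tau/2$, with an absolute constant $c_2\in(0,1)$. Fix
\[
\kappa=\min(c_1/2,\,r^2,\,1),\qquad\eta=c_2\kappa/160 .
\]
Consider $\Phi=\|w\|^2e^{-\kappa|\zeta-\tau|^2/\tau}$ on the disc $|\zeta-\tau|\le\tau/2$. On the boundary of this disc, \eqref{wF} gives $\Phi\le Ce^{3\eta\tau-\kappa\tau/4}\le Ce^{-\kappa\tau/8}$. At an interior positive maximum of $\Phi$,
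\[
\alpha:=\frac{(w',w)}{\|w\|^2}=\partial_\zeta\ln\|w\|^2=\kappa\frac{\overline\zeta-\tau}{\tau},\qquad
\frac{\|w'-\alpha w\|^2}{\|w\|^2}=\partial_\zeta\partial_{\overline\zeta}\ln\|w\|^2\le\frac\kappa\tau .
\]
By \eqref{key} and \eqref{wF}, at such a point $\|w\|\le\|F\|+\|F'\|\le Ce^{-r^2\tau/4}$. Hence $\Phi\le Ce^{-\kappa\tau/8}$ in the whole disc. In particular, $\|w\|\le Ce^{-\kappa\tau/32}$ for $|\zeta-\tau|\le\tau/4$.

The subharmonic function $\ln\|w\|-\eta\Re\zeta$ is bounded above by a constant in the half-disc, by \eqref{wF}. The bound for the harmonic measure and the choice of $\eta$ now give
\begin{equation}\label{gain}
\|w\|\le Ce^{-4\eta\Re\zeta}\qquad\text{for }|\zeta|\le\tau/2,\ \Re\zeta\ge0 .
\end{equation}

\emph{Step 3.} Inversion of the Laplace transform gives
\[
(g_\tau*\chi U)(x,t)=\frac1{2\pi i}\int_{\Re\zeta=\eta\tau}e^{\zeta s+\zeta^2/(2\tau)}\,w(\zeta)(x)\,d\zeta .
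\]
Restrict $(x,t)$ to a small cylinder around $(0,t_0)$ in which $|s|\le\eta$, and take the $L_2$ norm in $x$. For $|\Im\zeta|\le\tau/4$ the integrand is at most $Ce^{-2\eta^2\tau}$, by \eqref{gain}. For $|\Im\zeta|>\tau/4$ it is at most $C\exp(3\eta^2\tau-(\Im\zeta)^2/(2\tau))$, by \eqref{wF}. Since $\eta\le1/160$, the integral is negligible. The function $g_\tau*(1-\chi)U$ is also negligible there, because $\chi=1$ near $(0,t_0)$. So $g_\tau*U=u^{\eps\lambda/(1+\eps)}$ is negligible in the cylinder, and Lemma \ref{L1} completes the proof.
\end{proof}

For vertical surfaces we use Robbiano's argument \cite{Ro1} and the three-ball inequality for elliptic operators with a Lipschitz principal part and bounded lower order terms; see \cite[\S17.2]{Ho} and \cite{Ve}. It states that there are $C$ and $\vartheta\in(0,1)$, depending only on $L$, such that
\begin{equation}\label{3b}
\|V\|_{L_2(\mathbb B_{2r})}\le C\|V\|_{L_2(\mathbb B_r)}^{\vartheta}\|V\|_{L_2(\mathbb B_{4r})}^{1-\vartheta}
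\end{equation}
for concentric Euclidean balls in $\R^{n+1}$ with $r\le1$ and all solutions of $V_{ss}+LV=0$ in $\mathbb B_{4r}$. Fix $N_0$ with $\vartheta(N_0^2/4-1/2)\ge9$.

\begin{lemma}\label{L5}
If $r\le1$ and $\rho(x)>(N_0+1)r$ for $|x-x_0|\le r$, then $\Sigma$ does not meet $\{|x-x_0|<3r/2\}$.
\end{lemma}

\begin{proof}
Let $|t|\le r$ and $\tau=\eps\lambda$. The function $V(x,s)=(g_\tau*U)(x,t+is)$ solves $V_{ss}+LV=0$. Center the balls at $(x_0,0)$ and split the convolution at the distance $N_0r$ from $t$. We obtain
\[
\|V\|_{L_2(\mathbb B_r)}\le Ce^{\tau r^2/2}\big(e^{-c\lambda}+e^{-\tau N_0^2r^2/4}\big),\qquad\|V\|_{L_2(\mathbb B_{4r})}\le Ce^{8\tau r^2},
\]
where $c>0$ does not depend on $\eps$. Choose $\eps$ with $\eps N_0^2r^2/4\le c$. Then \eqref{3b} gives $\|V\|_{L_2(\mathbb B_{2r})}\le Ce^{-\tau r^2}$. By the interior $H^1$ estimate and the trace theorem, $V(\cdot,0)$ is negligible in $L_2(\{|x-x_0|<3r/2\})$, uniformly in $t$. Apply Lemma \ref{L1}.
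\end{proof}

\begin{lemma}\label{L6}
For all $x\in\R^n$ we have $\rho(x)=d(x,\Sigma)$, where $d(x,\emptyset)=\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{L3} with $O=\R^n$, $V=U$ and $t_0=0$ gives $\rho\ge d(\cdot,\Sigma)$.

For the converse, fix $m>0$ and let $\rho_m=\min(\rho,m)$. Suppose that a smooth function $\phi$ touches $\rho_m$ from below at $x_0\notin\Sigma$. Then $|\nabla\phi(x_0)|_a\le1$. Indeed, if $\rho_m(x_0)=m$, then $\phi$ has a local maximum at $x_0$. Otherwise $\rho(x_0)>0$ and $(x_0,\rho(x_0))\notin Z$, while nearby points with $t<\phi(x)$ belong to $Z$, and Lemma \ref{L4} gives the claim.

Now let $k>1$, let $x$ vary in a compact subset of $\R^n\setminus\Sigma$, and put $\ell(y)=|a(x)^{-1/2}(y-x)|$. For a small $r$, independent of $x$, the set $\{\ell\le r\}$ misses $\Sigma$, and $k|\nabla\ell|_a>1$ for $0<\ell<r$. The lower semicontinuous function $\rho_m+k\ell/(1-\ell/r)$ attains its minimum in $\{\ell<r\}$. By the previous paragraph it can do so only at $x$. Thus
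\[
\rho_m(x)-\rho_m(y)\le\frac{k\ell(y)}{1-\ell(y)/r}\qquad\text{if }\ell(y)<r .
\]
Subdividing a path and letting $k\to1$, we see that along any path in $\R^n\setminus\Sigma$ the function $\rho_m$ changes by at most the length of the path.

Suppose that $\eta=\rho_m(x)-d(x,\Sigma)>0$ for some $x$ and $m$. Then $\rho_m\ge\eta$ on a shortest path from $x$ to $\Sigma$, except at its end. Take a point $x_0$ of this path near its end, and let $r$ be $3/4$ of the Euclidean distance from $x_0$ to $\Sigma$. If $x_0$ is near enough to the end, then $\rho\ge\eta-Cr>(N_0+1)r$ in the closed ball of radius $r$ around $x_0$. But the open ball of radius $3r/2$ meets $\Sigma$. This contradicts Lemma \ref{L5}.
\end{proof}

\subsection{Logarithmic stability estimate for Inverse Problem 1}

The next lemma takes the place of the computation of Neumann data in \cite{Kl}.

\begin{lemma}\label{L7}
Suppose that $\Gamma\cap\Sigma=\emptyset$ and that the trace of $U$ is negligible in $L_2$ near each point of $\Gamma\times(-T,T)$. Then $d(y,\Sigma)\ge T$ for every $y\in\Gamma^0$.
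\end{lemma}

\begin{proof}
Suppose that $\rho(y)=d(y,\Sigma)<T$. Let
\[
m=\inf\{d_G(y,z)+d(z,x):\ z\in S\setminus\Gamma,\ x\in\Sigma\}.
\]
The function $d_G(y,\cdot):\overline G\to[0,\infty]$ is continuous because $S$ is locally Lipschitz. So the infimum is attained if it is finite, and \eqref{adm} gives $m>\rho(y)$. Choose $t_1$ with $\rho(y)<t_1<\min(m,T)$. We check the hypotheses of Lemma \ref{L3} for $O=G$, $V=U$ and $t_0=0$.

The base of $\mathcal C$ misses $\Sigma$. Indeed, a point $x\in\Sigma\cap\overline G$ lies in $S\setminus\Gamma$, so $d_G(y,x)\ge m>t_1$. Next, let $(z,t)\in\mathcal C$ and $z\in S$. If $z\in\Gamma$, then $t<T$, and the trace of $U_t$ is negligible near $(z,t)$ by hypothesis. If $z\notin\Gamma$, then
\[
0\le t<m-d_G(y,z)\le d(z,\Sigma)=\rho(z).
\]
So $(z,t)\in Z$, and the trace is again negligible. Since $\mathcal C$ is compact, Lemma \ref{L3} applies.

It gives $\rho(x)\ge t_1-d_G(y,x)$ for $x\in G$. By Lemma \ref{L6}, $\rho$ is continuous. Letting $x\to y$, we obtain $\rho(y)\ge t_1$, a contradiction.
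\end{proof}

\begin{theorem}\label{T1}
Let $L$ be any operator \eqref{L}, let $T>0$, and let $Q$ be a compact subset of $\{x:\ d(x,\Gamma^0)<T\}$. There is a constant $M=M(L,D,\Omega,\Gamma,T,Q)$ with the following property. If $f\in\mathcal H$, $\|f\|_{H^1}\le K$ and $\|u\|_{L_2(\Gamma_T)}\le\delta$, where $0<\delta<K$, then
\begin{equation}\label{main}
\|f\|_{L_2(Q)}\le\frac{MK}{\ln(K/\delta)} .
\end{equation}
In particular, in cases (E1)--(E3) estimate \eqref{main} holds with $Q=\overline\Omega$ for every $T>\max_{x\in\overline\Omega}d(x,\Gamma)$.
\end{theorem}

\begin{proof}
By homogeneity it suffices to show that $\omega_Q(e^{-\lambda})\le C/\lambda$ for large $\lambda$. Choose the family so that
\begin{equation}\label{fam}
\|f_\lambda\|_{H^1}\le1,\qquad\mathcal N(f_\lambda)\le e^{-\lambda},\qquad\|f_\lambda\|_{L_2(Q)}\ge\tfrac12\,\omega_Q(e^{-\lambda}).
\end{equation}
Split the integral \eqref{tr} at $|t|=T$ and recall that $u$ is even. We see that the trace of $U$ is negligible near each point of $\Gamma\times(-T,T)$.

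We show that $\Gamma\cap\Sigma=\emptyset$; this needs a proof only if $\overline\Omega$ meets $\Gamma$. Put
\[
V(t)=\int_0^\infty g_\lambda(t-t')u(t')\,dt' .
\]
Then $U(t)=V(t)+V(-t)$ and $V_{tt}-LV=g_\lambda'(t)f_\lambda$. The right-hand side vanishes in $G$, and elliptic regularity bounds $\|V(t)\|_{H^2}$ by a power of $\lambda$ for bounded $t$. Let $y\in\Gamma$. Choose $r\in(0,T)$ with $\{z\in S:\ d(y,z)\le2r\}\subset\Gamma$. The energy of $V$ at $t=-r$ is negligible, because only the tail of the Gaussian contributes. By \eqref{fam}, the trace of $V_t$ on the above part of $\Gamma$ is negligible for $|t|\le r$. Lemma \ref{L3} with $O=G$, $t_0=-r$, $t_1=r$ gives $\rho(x)\ge r-d_G(y,x)$ in $G$. By Lemma \ref{L6}, $d(y,\Sigma)\ge r$.

Now Lemma \ref{L7} shows that $d(x,\Gamma^0)\ge T$ for all $x\in\Sigma$. So $Q\cap\Sigma=\emptyset$, and Lemma \ref{L2} completes the proof.
\end{proof}

\begin{remarks}
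\textbf{1.} In cases (E1)--(E3) the time is sharp. If $T<\max_{\overline\Omega}d(\cdot,\Gamma)$, then some $f\ne0$ has zero data, by finite speed of propagation.

\textbf{2.} Let \eqref{main} hold with $Q=\overline\Omega$, and let $\|f\|_{H^s}\le1$ for some $s\ge1$ and $\mathcal N(f)\le\delta<1$. Then $\|f\|\le C_s|\ln\delta|^{-s}$. This is clear if $\|f\|\le\sqrt\delta$. Otherwise apply \eqref{main} with $K=\|f\|^{1-1/s}\ge\sqrt\delta$, which is allowed by interpolation. For example, under the a priori bound in $C^{2+\alpha}$ used for the hyperplane in \cite{Kl}, the exponent $1/2$ can be replaced by $2$.
\end{remarks}

\subsection{Logarithmic stability estimate for Inverse Problem 2}

Let the Assumption hold. For $x$ near $S$ the function $u^\tau(x,t+is)$ is harmonic in $(x,s)$. A harmonic function in a ball extends holomorphically to a smaller complex ball, with a bound in terms of its $L_2$ norm. Hence each $y\in S$ has arbitrarily small analytic charts $\iota:(-4,4)^{n-1}\to S$, $\iota(0)=y$, with the following property. For all $f\in H^1$ and $\tau\ge1$ the function $u^\tau(\iota(\xi),z)$ extends holomorphically to $\Pi\times\C$, where $\Pi=\{\xi\in\C^{n-1}:\max|\xi_j|<4\}$, and by \eqref{gr}
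\begin{equation}\label{hol}
|u^\tau(\iota(\xi),t+is)|\le Ce^{\beta|t|+\tau(|s|+1)^2/2}\|f\|_{H^1},\qquad\xi\in\Pi .
\end{equation}
Only such charts are used below.

A subset of $\C^{n-1}$ is \emph{pluripolar} if some plurisubharmonic function, not identically $-\infty$, equals $-\infty$ on it. This property is local and is invariant under analytic changes of coordinates \cite{Km}. Let $E^*$ be the closed set of those $y\in E$ for which the intersection of $E$ with every neighborhood of $y$ is non-pluripolar in a chart. Thus $E^*=\emptyset$ exactly when $E$ is pluripolar. Put
\[
T^*=\max_{x\in\overline\Omega}d(x,E^*)\in(0,\infty].
\]
Subsets of $\R^{n-1}$ of positive measure are not pluripolar. Neither are products of $n-1$ linear sets of positive logarithmic capacity, and such products can have Hausdorff dimension zero. For $n=2$, pluripolar means zero logarithmic capacity.

We use three facts about compact sets $\mathcal E\subset[-1,1]^{n-1}$; see \cite[Chapters 4, 5]{Km}. Let $h_{\mathcal E}$ be the upper semicontinuous regularization of the supremum of all plurisubharmonic functions in $\Pi$ which are at most $1$ in $\Pi$ and at most $0$ on $\mathcal E$. Let $\|\cdot\|_\infty$ be the maximum over the closed unit polydisc. Call $\mathcal E$ \emph{$m$-thin} if there is a nonconstant polynomial $q$ with $\sup_{\mathcal E}|q|\le e^{-m\deg q}\|q\|_\infty$.
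\begin{itemize}
\item[(P1)] If $H$ is holomorphic, $|H|\le M_1$ in $\Pi$ and $|H|\le M_0\le M_1$ on $\mathcal E$, then $|H|\le M_0^{1-h_{\mathcal E}}M_1^{h_{\mathcal E}}$. If $\mathcal E$ is not pluripolar, then $h_{\mathcal E}<1$ in $\Pi$.
\item[(P2)] (Bedford and Taylor \cite{BT}.) The set $\{\xi\in\mathcal E:\ h_{\mathcal E}(\xi)>0\}$ is pluripolar.
\item[(P3)] (Siciak \cite{Si}.) If $\mathcal E$ is pluripolar, then it is $m$-thin for every $m$.
\end{itemize}

\begin{theorem}\label{T2}
Consider IP2 with an arbitrary compact set $E\subset S$.
\begin{itemize}
\item[(a)] Let $D$ be convex and $a=I$ in $G$. If $T>T^*$, then there is $M$ such that
\begin{equation}\label{main2}
\omega(\delta)\le\frac{M}{\ln(1/\delta)},\qquad0<\delta<1 .
\end{equation}
\item[(b)] Let $S$ be compact and connected, with no convexity and no further condition on $L$. If $E$ is not pluripolar, then \eqref{main2} holds for all sufficiently large $T$.
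\item[(c)] If $T<T^*$, then $\omega(\delta)\ln(1/\delta)\to\infty$ as $\delta\to0$.
\end{itemize}
Consequently, in the geometry of (a) or (b), estimate \eqref{main2} holds for some finite $T$ if and only if $E$ is not pluripolar.
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
Choose the family as in \eqref{fam} with $Q=\overline\Omega$. By Lemma \ref{L2} it suffices to show that $\Sigma=\emptyset$. Note that $\Sigma\cap S=\emptyset$, since $\overline\Omega\subset D$. Let $0<T'<T$. Split \eqref{tr} by a cutoff from $C_0^\infty(-T,T)$ which equals $1$ for $|t|\le(T+T')/2$. Use the bound on the data for one part and \eqref{pt} for the other. This gives
\begin{equation}\label{onE}
|u^\tau(y,t)|\le C\tau^{n+1}e^{-\lambda}+Ce^{-\tau(T-T')^2/16},\qquad y\in E,\ |t|\le T',\ \tau\ge1 .
\end{equation}

(a) Take $T'\in(T^*,T)$, a point $y\in E^*$ and a chart $\iota$ at $y$. The set $\mathcal E=\iota^{-1}(E)\cap[-1,1]^{n-1}$ is not pluripolar. By (P2) it contains a point $\xi_0$ with $h_{\mathcal E}(\xi_0)=0$. By \eqref{hol}, \eqref{onE} with $\tau=\lambda$, and (P1),
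\[
|U(\iota(\xi),t)|\le C\exp\big(-c\lambda(1-h_{\mathcal E}(\xi))+\lambda h_{\mathcal E}(\xi)/2\big),\qquad|t|\le T'.
\]
Since $h_{\mathcal E}$ is upper semicontinuous, $U$ is negligible on $\Gamma\times(-T',T')$ for some neighborhood $\Gamma\subset S$ of $\iota(\xi_0)$. We are in case (E2), so Lemma \ref{L7} gives $d(\iota(\xi_0),\Sigma)\ge T'$. The chart can be arbitrarily small, hence $d(y,\Sigma)\ge T'$. Thus $d(x,E^*)\ge T'>T^*$ for all $x\in\Sigma\subset\overline\Omega$, and $\Sigma=\emptyset$.

(b) Cover $S$ by finitely many sets $\iota((-1,1)^{n-1})$, one of them centered at a point of $E^*$. Apply (P1) first to $E$ in that chart. Then apply it successively to small closed cubes in the overlaps of the charts. Since $S$ is connected, we obtain $\vartheta_1\in(0,1)$, independent of $T$ and $T'$, such that
\[
\sup_S|u^\tau(\cdot,t)|\le Ce^{\tau/2}\big(\sup_E|u^\tau(\cdot,t)|\big)^{\vartheta_1},\qquad|t|\le T'.
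\]
Fix $T'>\max_{\overline\Omega}d(\cdot,S)$, and let $T>T'$ satisfy $\vartheta_1(T-T')^2\ge16$. Take $\tau=\theta\lambda$, with $\theta$ so small that the second term in \eqref{onE} dominates. Then $|u^\tau|\le Ce^{-\tau/2}$ on $S\times[-T',T']$. By Lemma \ref{L1} the trace of $U$ is locally negligible on $S\times(-T',T')$. Lemma \ref{L7} with $\Gamma=S$ gives $\Sigma=\emptyset$.
\end{proof}

Part (c) is proved in the next subsection.

\subsection{Sharpness}

\begin{lemma}\label{L8}
Let the Assumption hold. Fix $T,M>0$, an open ball $\Omega'\subset\Omega$ and charts $\iota_1,\dots,\iota_J$. There is $m>0$ with the following property. Let $\mathcal E_1,\dots,\mathcal E_J$ be $m$-thin and $E'=\bigcup_j\iota_j(\mathcal E_j)$. Then for every sufficiently small $\delta$ there is $f$, supported in $\Omega'$, such that
\[
\|f\|_{H^1}=1,\qquad\|f\|\ge\frac M{\ln(1/\delta)},\qquad
\|u\|_{L_2(E'\times(0,T))}+\sup_{y\in E'}\|u(y,\cdot)\|_{H^{-n}(-T,T)}\le\delta .
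\]
\end{lemma}

\begin{proof}
Fix a closed cube in $\Omega'$ and $\chi\in C_0^\infty(\Omega')$ equal to $1$ near this cube. Let $\eps\in(0,1)$ and let $\lambda$ be large. Let $X$ be the span of the Dirichlet eigenfunctions of $1-\Delta$ in the cube with eigenvalues at most $(\eps\lambda)^2$, extended by zero. Then $\dim X\ge c(\eps\lambda)^n$.

Take $\psi\in X$ with $\|\psi\|=1$, so that $\|\psi\|_{H^1}\le\eps\lambda$. In this proof $U$ denotes the transform \eqref{tr}, with $\tau=\lambda$, of the wave with initial condition $\psi$. Note that $U$ itself solves \eqref{W} with the initial condition $U(0)$. Put $f=\chi U(0)$. By finite speed of propagation there is $c_0>0$, independent of $\eps$ and $\psi$, such that
\begin{equation}\label{cut}
\|f-U(0)\|_{H^1}\le e^{-3c_0\lambda}.
\end{equation}

We bound $f$ from below by means of the Dirichlet quotient, as in \cite{BaT}. We have $U(0)=v(1/(2\lambda))$, where $v_t=Lv$ and $v(0)=\psi$. Let $\mathcal A=1-A$ and $\Lambda(t)=(\mathcal Av,v)/\|v\|^2\ge1$. Then $v_t=-\mathcal Av+k$, where $\|k\|^2\le C\Lambda\|v\|^2$. As long as $v\ne0$,
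\[
\|v\|^2\Lambda'=-2\|(\mathcal A-\Lambda)v\|^2+2\Re((\mathcal A-\Lambda)v,k)\le C\Lambda\|v\|^2,\qquad(\ln\|v\|)'\ge-C\Lambda .
\]
Hence $\Lambda\le C(\eps\lambda)^2$ for $t\le1$, and $\|U(0)\|\ge e^{-C_1\eps^2\lambda}$. If $C_1\eps^2\le c_0$, then \eqref{cut} gives
\begin{equation}\label{fl}
\|f\|\ge\tfrac12e^{-c_0\lambda},\qquad\|f\|_{H^1}\le C_2\eps\lambda\|f\| .
\end{equation}
Here $C_1,C_2$ depend only on $L$. Fix $\eps$ with $C_1\eps^2\le c_0$ and $c_0/(C_2\eps)\ge M$.

We now choose $\psi$. By \eqref{hol}, the functions $H_j(\xi,z)=U(\iota_j(\xi),Tz)$ are bounded by $e^{C_3\lambda}$ in the polydisc of radius $3$ in $\C^n$. Let $\mathcal P$ be the space of polynomials of degree less than $N=\lceil C_4\lambda\rceil$ in each variable. Let $p_j\in\mathcal P$ be the Taylor polynomial of $H_j$; it depends linearly on $\psi$. For large $C_4$, Cauchy's inequalities give
\begin{equation}\label{tay}
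\|H_j-p_j\|_\infty\le e^{-3c_0\lambda}.
\end{equation}
Fix $\eta\in(0,1)$ such that $Jn\eta N^n<\dim X$ for all large $\lambda$. Let $q_j$ be the polynomial provided by the $m$-thinness of $\mathcal E_j$, and let $l_j=\lfloor\eta N/\deg q_j\rfloor$. The multiples of $q_j^{l_j}$ form a subspace of $\mathcal P$ of codimension at most $N^n-(N-\eta N)^n\le n\eta N^n$. So we can choose $\psi$ such that $p_j=q_j^{l_j}r_j$ with polynomials $r_j$, for all $j$.

The Mahler measure $\mathcal M$ is multiplicative, and $\mathcal M(p)\le\|p\|_\infty\le2^{d_1+\dots+d_n}\mathcal M(p)$, where $d_i$ are the partial degrees of $p$ \cite{Mh}. Hence $\|q_j\|_\infty^{l_j}\|r_j\|_\infty\le2^{nN}\|p_j\|_\infty$. For large $\lambda$ we have $l_j\deg q_j\ge\eta N/2$, and therefore
\[
|p_j|\le e^{-m\eta N/2}\,2^{nN+1}e^{C_3\lambda}\qquad\text{on }\mathcal E_j\times[-1,1].
\]
The numbers $\eta,C_3,C_4$ do not depend on $m$. Choose $m$ so that the right-hand side is at most $e^{-3c_0\lambda}$. By \eqref{tay}, $|U|\le2e^{-3c_0\lambda}$ on $E'\times[-T,T]$. By \eqref{cut}, \eqref{en} and \eqref{pt}, both norms of the data of $f$ on $E'$ are at most $Ce^{-3c_0\lambda}$. It remains to normalize $f$ in $H^1$, put $\delta=e^{-c_0\lambda}$ and use \eqref{fl}.
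\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
Since $T<T^*$, there is a ball $\Omega'\subset\Omega$ with $d(\Omega',E^*)>T$. Waves starting in $\Omega'$ produce data only on the compact set $\{y\in E:\ d(y,\Omega')\le T\}$. This set misses $E^*$. So it is covered by finitely many sets $\iota_j(\mathcal E_j)$ with compact pluripolar $\mathcal E_j$. By (P3), Lemma \ref{L8} applies with every $M$.
\end{proof}

\begin{theorem}\label{T3}
Let the Assumption hold, let $y\in S$ and $T>0$. There is a neighborhood of $y$ such that $\omega(\delta)\ge1/\ln(1/\delta)$ for all small $\delta$, both in IP1 and in IP2, whenever $\Gamma$ or $E$ lies in this neighborhood. In particular, let $D$ be convex, $a=I$ in $G$ and $T>\max_{\overline\Omega}d(\cdot,y)$. Then for every sufficiently small open $\Gamma\ni y$,
\[
\frac1{\ln(1/\delta)}\le\omega(\delta)\le\frac M{\ln(1/\delta)}\qquad\text{for all small }\delta .
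\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{L8} with $M=1$ and one chart at $y$. The cube $[-e^{-m},e^{-m}]^{n-1}$ is $m$-thin, with $q=\xi_1$. The upper bound is Theorem \ref{T1}.
\end{proof}

Finally, we examine the hypotheses of Theorem \ref{T1}. The two lines in part (b) below are suggested by the non-injectivity sets of Agranovsky and Quinto \cite{AQ}.

\begin{proposition}\label{P}
Consider IP1. Let $\Phi(\delta)>0$ be any function which tends to $0$ as $\delta\to0$.
\begin{itemize}
\item[(a)] Admissibility cannot be dropped. Let $D=\{x_1>0\}$ and let $\Gamma$ be not dense in $S$. There are a smooth operator $L$, equal to $\Delta$ outside a compact set, and a nonzero $f\in C_0^\infty(\Omega)$ with $u=0$ on $\Gamma\times\R$.
\item[(b)] It cannot be replaced by uniqueness. For $n=2$ and $L=\Delta$ there are $D,\Omega,\Gamma$ and $T>\max_{\overline\Omega}d(\cdot,\Gamma)$ such that the data determine $f$, but $\omega\ne O(\Phi)$ as $\delta\to0$.
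\item[(c)] The critical time cannot be included. For $L=\Delta$ and $D=\{x_1>0\}$ there are $\Omega,\Gamma$ as in (E2) such that $\omega\ne O(\Phi)$ for $T=\max_{\overline\Omega}d(\cdot,\Gamma)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take $p\in S\setminus\overline\Gamma$. A segment from $p$ to a point of $\Omega$ misses $\overline\Gamma$. So there is a diffeomorphism $\Psi$ of $\R^n$, equal to the identity on $\Gamma$ and outside a compact set, with $\Psi(p)\in\Omega$. Put $Lv=(\Delta(v\circ\Psi))\circ\Psi^{-1}$. Choose $f$ so that $f\circ\Psi$ is odd in $x_1$ and supported near $p$. Then $u\circ\Psi$ is odd in $x_1$, and $u=0$ on $\Psi(S)\supset\Gamma$.

(b) Use polar coordinates $(r,\theta)$ and let $\alpha\in(0,1)$ be irrational. Take $T=4$ and
\[
\Omega=\{r<1\},\quad D=\Omega\cup\{0<r<4,\ 0<\theta<\pi\alpha\},\quad\Gamma=\{2<r<3,\ \theta\in\{0,\pi\alpha\}\}.
\]
Suppose that the data vanish. The even part of $u$ with respect to either line then has zero Cauchy data on the corresponding segment for $|t|<T$. By Holmgren's theorem $f$ is odd with respect to both lines. Hence $f$ is invariant under an irrational rotation. So it is radial and odd, and $f=0$.

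Now fix a nonzero $\psi\in C_0^\infty(0,1)$, and let $f_k$ be $\psi(r)\sin k\theta$ normalized in $H^1$. Then $\|f_k\|\ge c/k$. The solution has the form $u_k(r,t)\sin k\theta$, so \eqref{en} gives $\mathcal N(f_k)\le C|\sin k\pi\alpha|$. The constants $c,C$ do not depend on $k$ or $\alpha$. Choose $\delta_k\to0$ with $\Phi(\delta_k)\le k^{-2}$. The numbers $\alpha$ with $C|\sin k\pi\alpha|<\delta_k$ for infinitely many $k$ form a dense $G_\delta$ set, which contains an irrational number. For this $\alpha$ and these $k$ we have $\omega(\delta_k)\ge ck\Phi(\delta_k)$.

(c) Let $\Omega=\{|x-2e_1|<1\}$. Let $\Gamma$ be the union of the discs in $S$ with centers $2^{-j}e_2$ and radii $r_j\le2^{-j-2}$, $j\ge1$. The critical time is $T=3$. Choose $f_j\in C_0^\infty(\Omega)$, normalized in $H^1$ and supported so near $3e_1$ that its wave vanishes on $S\cap\{|y|\ge2^{-j-1}\}$ for $|t|\le3$. This choice does not depend on the radii, and $\mathcal N(f_j)^2\le C_j\sum_{i>j}r_i^{n-1}$. Take $\delta_j\to0$ with $j\Phi(\delta_j)\le\|f_j\|$. If the radii decrease fast enough, then $\mathcal N(f_j)\le\delta_j$, and so $\omega(\delta_j)\ge j\Phi(\delta_j)$.
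\end{proof}

We do not know whether \eqref{main} holds at the critical time for a regular patch, such as a disc. We also do not know whether detector sets of positive measure suffice when $S$ is not analytic.

\section{The Quasi-Reversibility Method (QRM)}

The QRM of \cite{Kl} works with the parabolic equation and both Cauchy data, and converges at the rate $|\ln\delta|^{-1/2}$. Theorem \ref{T1} allows us to apply the method to IP1 directly. Assume that $\Gamma$ is bounded or lies in a hyperplane, so that the trace operator $H^1\to L_2(\Gamma)$ is bounded. Let $W$ be the space of finite energy solutions of
\[
v_{tt}-Lv=p\in L_2(\R^n\times(0,T)),\qquad v(0)\in\mathcal H,\quad v_t(0)=0 .
\]
It is a Hilbert space with the norm of the pair $(v(0),p)$. By the energy estimate, the trace operator $W\to L_2(\Gamma_T)$ is bounded. Given measured data $\varphi\in L_2(\Gamma_T)$ and $\gamma>0$, minimize over $W$ the functional
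\[
J_\gamma(v)=\|v_{tt}-Lv\|_{L_2(\R^n\times(0,T))}^2+\|v-\varphi\|_{L_2(\Gamma_T)}^2+\gamma\|v(0)\|_{H^1}^2 .
\]
Its quadratic part is continuous and coercive, so there is a unique minimizer $v_\gamma$.

\begin{theorem}
Let $Q$ and $T$ be as in Theorem \ref{T1}. Let $u^*$ solve \eqref{W} with the initial condition $f^*\in\mathcal H$, where $\|f^*\|_{H^1}\le K$. Suppose that $\|\varphi-u^*\|_{L_2(\Gamma_T)}\le\delta$, where $0<\delta<K$, and take $\gamma=(\delta/K)^2$. Then, with $M_1=M_1(L,D,\Omega,\Gamma,T,Q)$,
\[
\|v_\gamma(0)-f^*\|_{L_2(Q)}\le\frac{M_1K}{\ln(K/\delta)} .
\]
\end{theorem}

\begin{proof}
We have $J_\gamma(v_\gamma)\le J_\gamma(u^*)\le2\delta^2$. Hence $\|v_\gamma(0)\|_{H^1}\le\sqrt2K$, and the first two terms of $J_\gamma(v_\gamma)$ are at most $2\delta^2$. By the energy estimate, $v_\gamma$ differs in $L_2(\Gamma_T)$ by at most $C\delta$ from the solution of \eqref{W} with the initial condition $v_\gamma(0)$. So $f=v_\gamma(0)-f^*$ satisfies $\|f\|_{H^1}\le C'K$ and $\mathcal N(f)\le C'\delta$, with the same constant $C'$. Apply Theorem \ref{T1}.
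\end{proof}

By Theorem \ref{T3}, no reconstruction method has a better worst-case rate for small detectors.

\begin{thebibliography}{99}
\bibitem{AQ} M. Agranovsky and E. T. Quinto, Injectivity sets for the Radon transform over circles and complete systems of radial functions, \emph{J. Funct. Anal.}, 139 (1996), 383--414.
\bibitem{BaT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.}, 50 (1973), 10--25.
\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, \emph{Acta Math.}, 149 (1982), 1--40.
\bibitem{BKL} R. Bosi, Y. Kurylev and M. Lassas, Stability of the unique continuation for the wave operator via Tataru inequality and applications, \emph{J. Differential Equations}, 260 (2016), 6451--6492.
\bibitem{FO} S. Filippas and L. Oksanen, On the blowup of quantitative unique continuation estimates for waves and applications to stability estimates, arXiv:2502.13040.
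\bibitem{FPR} D. Finch, S. K. Patch and Rakesh, Determining a function from its mean values over a family of spheres, \emph{SIAM J. Math. Anal.}, 35 (2004), 1213--1240.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{Kl} M. V. Klibanov, Thermoacoustic tomography with an arbitrary elliptic operator, arXiv:1208.5187.
\bibitem{Km} M. Klimek, \emph{Pluripotential Theory}, Oxford University Press, 1991.
\bibitem{KRS} H. Koch, A. R\"uland and M. Salo, On instability mechanisms for inverse problems, \emph{Ars Inveniendi Analytica}, 2021.
\bibitem{KK} P. Kuchment and L. Kunyansky, Mathematics of thermoacoustic tomography, \emph{European J. Appl. Math.}, 19 (2008), 191--224.
\bibitem{LL} C. Laurent and M. L\'eautaud, Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, \emph{J. Eur. Math. Soc.}, 21 (2019), 957--1069.
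\bibitem{Mh} K. Mahler, On some inequalities for polynomials in several variables, \emph{J. London Math. Soc.}, 37 (1962), 341--344.
\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems}, 17 (2001), 1435--1444.
\bibitem{Ng} L. V. Nguyen, On singularities and instability of reconstruction in thermoacoustic tomography, \emph{Contemp. Math.}, 559 (2011), 163--170.
\bibitem{Ro1} L. Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques, \emph{Comm. Partial Differential Equations}, 16 (1991), 789--800.
\bibitem{Ro2} L. Robbiano, Fonction de co\^ut et contr\^ole des solutions des \'equations hyperboliques, \emph{Asymptotic Anal.}, 10 (1995), 95--115.
\bibitem{Si} J. Siciak, Extremal plurisubharmonic functions in $\C^N$, \emph{Ann. Polon. Math.}, 39 (1981), 175--211.
\bibitem{Ste} P. Stefanov, Conditionally stable unique continuation and applications to thermoacoustic tomography, \emph{Math. Eng.}, 1 (2019), 789--799.
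\bibitem{SU} P. Stefanov and G. Uhlmann, Thermoacoustic tomography with variable sound speed, \emph{Inverse Problems}, 25 (2009), 075011.
\bibitem{St} D. Steinhauer, A uniqueness theorem for thermoacoustic tomography in the case of limited boundary data, arXiv:0902.2838.
\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations}, 20 (1995), 855--884.
\bibitem{Ve} S. Vessella, Notes on unique continuation properties for partial differential equations -- Introduction to the stability estimates for inverse problems, arXiv:2305.04765.
\end{thebibliography}

\end{document}
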